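# Short proofs for biased random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A controller who chooses each step of a random walk with probability $\varepsilon$ can raise the probability of any event from $p$ to $p^{1-\varepsilon}$. This is the main theorem of Haslegrave, Sauerwald and Sylvester's *Time dependent biased random walks*. We prove it by an induction whose step is one line and uses only the two-term AM–GM inequality.

We also give short, independent proofs of two other principal results of that paper: the bound on stationary probabilities and the PSPACE-hardness of optimal covering. Our stationary bound has no mixing-time factor, so it proves the amended conjecture of Azar, Broder, Karlin, Linial and Phillips for all graphs.

## 1. Results and earlier work

Except in Section 5, $G=(V,E)$ is a connected undirected graph on $n\ge2$ vertices. Its simple random walk has transition matrix $P$ and stationary distribution $\pi$.

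In the *$\varepsilon$-biased walk* of Azar et al. [1], a coin is tossed before each step. With probability $1-\varepsilon$ the walk moves to a uniformly random neighbour. With probability $\varepsilon$ a controller chooses the neighbour. Following [5, 7], the controller's strategy may depend on the whole history.

The main theorem is the following. The hitting-time bounds, the cover-time bound and the progress on the conjecture in [7] are all derived from it.

**Theorem 1** ([7, Theorem 3.1]). *Let $0\le\varepsilon\le1$, and let $S$ be a set of trajectories of length $t$ from a vertex $u$. Suppose that the trajectory of the simple random walk from $u$ lies in $S$ with probability $p>0$. Then, under some strategy, the trajectory of the $\varepsilon$-biased walk lies in $S$ with probability at least $p^{1-\varepsilon}$.*

### Earlier proofs

Bounds of this type go back to Ben-Or and Linial [2]. I know of two earlier proofs of Theorem 1.

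* The proof in [7], whose method was introduced in [5], first establishes an inequality between power means. This uses Hölder's inequality, AM–GM and a limit in an auxiliary exponent. It then constructs the optimal strategy on a tree of trajectories and shows that a potential function is monotone across the levels of the tree.

* Theorem 1 also follows from the tampering attack of Mahloujifar, Mahmoody and Mohammed [9], which builds on Haitner and Omri [6] and allows dependent coins. Their controller samples its step from the process conditioned on success. For independent coins, this route amounts to constructing the conditioned transition probabilities, applying AM–GM, telescoping a product of likelihood ratios along each trajectory, and summing over $S$. It is the simpler of the two.

### What is new

**A simpler proof of Theorem 1 (Section 2).** We compare every continuation with the best one. The induction then closes with one application of AM–GM to two numbers. There are no power means, limits or potential functions, and there is no conditioned process or calculation along trajectories. The strategy is deterministic and greedy. Section 3 gives the deduction of hitting and cover bounds.

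**A stronger stationary bound, with a direct proof (Section 4).** A strategy is *unchanging* if it depends only on the current vertex. Azar et al. [1] conjectured that such a strategy can raise the stationary probability of any vertex from $p$ to $p^{1-\varepsilon}$. They obtained $p^{1-\Omega(\varepsilon)}$ for regular graphs of bounded degree.

The conjecture fails at the centre of a star. It was therefore amended in [7, Conjecture 4.2] to $p^{1-\varepsilon+\delta}$, where $\delta\to0$ as $p\to0$. The bound proved in [7, Theorem 4.3] is $p^{1-\varepsilon}/(16t_{\rm mix})$, where $t_{\rm mix}$ is the mixing time of the lazy walk.

**Theorem 2.** *Let $0<\varepsilon<1$ and $\varnothing\ne A\subseteq V$, and put $p=\pi(A)$. Some unchanging strategy gives $A$ stationary probability at least $5^{-\varepsilon}p^{1-\varepsilon}$. Moreover, there is $p_0(\varepsilon)>0$ such that $p^{1-\varepsilon}$ is achievable whenever $p\le p_0(\varepsilon)$.*

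This proves the amended conjecture, with $\delta=\varepsilon\ln5/|\ln p|$. To my knowledge it was open.

**A hardness proof with one gadget (Section 5).** We reprove the PSPACE-hardness of optimal covering on directed graphs [7, Theorem 5.4].

We do not revisit the remaining results of [7], such as its second hitting-time estimate and membership in PSPACE.

## 2. Proof of the main theorem

If $\varepsilon=1$, the controller simply follows a trajectory in $S$. So let $\varepsilon<1$. The bound is then trivially true for $p=0$ as well. We use induction on $t$. For $t=0$ we have $p\in\{0,1\}$, and there is nothing to prove.

Let $t\ge1$ and $p>0$. For each of the $d$ neighbours $v$ of $u$, let $p_v$ be the probability of $S$ for the simple random walk, given that its first step is to $v$. The numbers $p_v$ have average $p$. Let $m>0$ be their maximum, so that $p_v^{1-\varepsilon}\ge p_v/m^{\varepsilon}$.

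If offered the first step, the controller picks a neighbour with $p_v=m$. Wherever the walk lands, the controller continues with the strategy given by induction for the remaining $t-1$ steps. The probability of success is at least

$$
\varepsilon m^{1-\varepsilon}+\frac{1-\varepsilon}{d}\sum_v p_v^{1-\varepsilon}
\;\ge\;\frac{\varepsilon m+(1-\varepsilon)p}{m^{\varepsilon}}
\;\ge\;p^{1-\varepsilon}.
$$

The last step is the weighted AM–GM inequality $\varepsilon m+(1-\varepsilon)p\ge m^{\varepsilon}p^{1-\varepsilon}$. ∎

The proof uses nothing about the graph. With weighted averages, it applies unchanged to any finite Markov chain.

## 3. Hitting and cover times

The deductions in this section follow the plan of [7]. Let $t_{\rm hit}$ be the largest expected hitting time of the simple random walk. Let $t_{\rm mix}$ be the first time at which the lazy walk $\widetilde P=(I+P)/2$ is within total variation distance $1/4$ of $\pi$ from every start. Let $D$ be the ratio of the average degree to the minimum degree.

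**Corollary 3.** *Let $0<\varepsilon<1$. From any start, the controller can hit a nonempty set $A$ in expected time at most $8t_{\rm mix}\,\pi(A)^{\varepsilon-1}$. It can visit all vertices in expected time*

$$O\!\left(\frac{t_{\rm hit}}{\varepsilon}\log(8Dt_{\rm mix})\right).$$

**Proof.** Put $t=t_{\rm mix}$. Any two rows of $\widetilde P^t$ are within total variation distance $1/2$. By reversibility and Cauchy–Schwarz,

$$
\frac{\widetilde P^{2t}(x,y)}{\pi(y)}
=\sum_z\frac{\widetilde P^t(x,z)\widetilde P^t(y,z)}{\pi(z)}
\ge\Big(\sum_z\min\{\widetilde P^t(x,z),\widetilde P^t(y,z)\}\Big)^2\ge\frac14 .
$$

(This is the standard separation estimate; see [8].) Deleting the lazy steps shows that the simple random walk visits $A$ within $2t$ steps with probability at least $\pi(A)/4$. Apply Theorem 1 in successive blocks of $2t$ steps. The expected hitting time is at most $2t(4/\pi(A))^{1-\varepsilon}$, which gives the first claim.

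Since $\pi(A)\ge |A|/(Dn)$, any $k$ vertices can all be visited in expected time at most

$$
8tD\sum_{i=1}^k (n/i)^{1-\varepsilon}\le \frac{8tDn}{\varepsilon}\,(k/n)^{\varepsilon}.
$$

To cover $G$, first imitate the simple random walk for $j$ blocks of $\lceil2t_{\rm hit}\rceil$ steps, where $j=\lceil\varepsilon^{-1}\log_2(8tD)\rceil$. By Markov's inequality in each block, each vertex is missed with probability at most $2^{-j}$. By concavity, the number $k$ of missed vertices satisfies

$$\mathbb E[(k/n)^\varepsilon]\le2^{-j\varepsilon}\le 1/(8tD).$$

The total expected time is therefore at most $j\lceil2t_{\rm hit}\rceil+n/\varepsilon$. Finally, $t_{\rm hit}\ge n-1$, because some vertex $v$ has expected return time $1/\pi(v)\ge n$. ∎

The standard bound $t_{\rm mix}=O(t_{\rm rel}\log n)$, where $t_{\rm rel}$ is the relaxation time of $\widetilde P$ [8], now gives [7, Theorem 3.2]. For later cover bounds on graphs of bounded degree, see [3, 10].

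## 4. Stationary probabilities

Any transition matrix $Q$ supported on the edges and satisfying $Q\ge(1-\varepsilon)P$ entrywise comes from an unchanging strategy. Indeed, the controller can use the stochastic matrix $(Q-(1-\varepsilon)P)/\varepsilon$.

As in [3, 7, 10], we obtain $Q$ by weighting the edges. Those papers use weights that decay with the distance from the target. We use a power of a discounted Green function. Summing a geometric series to obtain a function with $Ph\le Ch$ is the device known in harmonic analysis as Rubio de Francia's iteration.

**Proof of Theorem 2.** Fix $\theta\in(0,1]$ with $(3/8)^\theta\ge1-\varepsilon$. Define

$$h=\sum_{k\ge0}(3/5)^kP^k\mathbf 1_A,\qquad\text{so that}\qquad h=\mathbf 1_A+\tfrac35Ph .$$

Then $h>0$ everywhere, $h\ge1$ on $A$, and $Ph\le\frac53h$. By stationarity, $h$ and $Ph$ both have $\pi$-mean $\frac52p$. Put

$$
w(x,y)=(h(x)+h(y))^\theta,\qquad
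W(x)=\sum_yP(x,y)w(x,y),\qquad
Q(x,y)=\frac{P(x,y)w(x,y)}{W(x)}.
$$

By concavity, for all $x$ and $y$,

$$
W(x)\le\big(h(x)+Ph(x)\big)^\theta\le\big(\tfrac83h(x)\big)^\theta\le\frac{w(x,y)}{1-\varepsilon}. \tag{1}
$$

Hence $Q\ge(1-\varepsilon)P$, so $Q$ is irreducible and comes from an unchanging strategy.

The expression $\pi(x)W(x)Q(x,y)=\pi(x)P(x,y)w(x,y)$ is symmetric in $x$ and $y$. So the stationary distribution $\pi_Q$ of $Q$ is proportional to $\pi W$. We have $W\ge1$ on $A$. The first inequality in (1), together with concavity again, gives $\sum_x\pi(x)W(x)\le(5p)^\theta$. Thus

$$\pi_Q(A)\ge\frac{p}{(5p)^\theta}. \tag{2}$$

Since $8/3<e$, we have $(3/8)^\varepsilon>e^{-\varepsilon}>1-\varepsilon$. We may therefore take $\theta=\varepsilon$, which proves the first claim.

As this inequality is strict, we may also take some $\theta>\varepsilon$ depending only on $\varepsilon$. The right side of (2) is then at least $p^{1-\varepsilon}$ whenever $p\le5^{-\theta/(\theta-\varepsilon)}$. ∎

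## 5. Hardness of optimal covering

Now let $G$ be a strongly connected digraph, with the walk moving to out-neighbours. Let $X$ be the set of vertices already visited and $u\in X$ the current vertex. In [7], $X$ must be the vertex set of some walk ending at $u$. It suffices for this that $G[X]$ be strongly connected.

Write $c(y)$ for the least expected time needed to visit all of $V\setminus X$, starting from $y$. The three problems of [7] are as follows.

* **Cost:** given $y$ and a threshold, is $c(y)$ below the threshold?
* **BestStep:** given out-neighbours $y,y'$ of $u$, is $c(y)<c(y')$?
* **NextStep:** find an optimal distribution for the controller's choice at $u$.

**Theorem 4** ([7, Theorem 5.4]). *For every fixed $\varepsilon\in(0,1)$, all three problems are PSPACE-hard.*

As in [7], we use polynomial-time Cook reductions. We keep that paper's slow-path gadget and its idea of counting crossings of slow paths. The new observation is that the same gadget also provides reliable choices and a connected visited set. Combined with a game modelled on generalized geography [11], this removes the need for the quincunxes, roundabouts, cascades and star connector of [7].

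We start from a formula

$$\Phi(x_1)=\mathsf Q_2x_2\cdots\mathsf Q_nx_n\ \phi,$$

where $n\ge2$, the $\mathsf Q_i$ are quantifiers, $\phi$ is in conjunctive normal form, and exactly one of $\Phi(0),\Phi(1)$ is true. Deciding which one is true is PSPACE-hard. Indeed, deciding the truth of a quantified Boolean formula $\Psi$ is PSPACE-complete [4], and $(x_1\wedge\Psi)\vee(\bar x_1\wedge\neg\Psi)$ can be put in the required form in polynomial time. By adding dummy variables, we may assume that $n$ is large.

### 5.1 A game

Let $L_i=\{x_i,\bar x_i\}$. Define a digraph $H$ by the following arcs, where an arrow to or from a set stands for all the corresponding arcs:

* $L_1\to L_2\to\dots\to L_n\to L_1$;
* $L_{i-1}\to v_i\to L_i$, for each universal variable $x_i$;
* $L_n\to z\to C\to\ell$, for each clause $C$ and each literal $\ell\in C$;
* $\ell\to s\to L_1$, for each literal $\ell$.

This digraph is strongly connected. Call its non-clause vertices *rooms*. Let $N$ be the number of rooms, and put $M=|V(H)|$.

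A token starts by entering some $y\in L_1$. An adversary moves it from $s$, $z$ and the $v_i$, and a player moves it from every other vertex. The player wins if all rooms are entered before any room is entered twice.

**Lemma 5.** *The player has a winning strategy if and only if $\Phi$ is true when the literal $y$ is set false.*

**Proof.** We regard the literals entered on the first pass through $L_1,\dots,L_n$ as false.

Suppose that the formula is true. The player makes the first pass through every $v_i$, choosing the existential values so that $\phi$ holds, and then moves to $z$. From the clause picked by the adversary, the player enters a true literal. The token then goes round the layers through the other $n-1$ true literals and finishes at $s$.

Conversely, consider any play of a winning strategy.

1. The room $s$ comes last, since from $s$ the adversary could return to $y$. So the play begins with a pass through $L_1,\dots,L_n$.
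2. This pass skips no $v_i$. On a later visit to $v_i$, the adversary could repeat a literal of $L_i$.
3. The next move is to $z$. Otherwise a second pass would use up all the literals before $z$ is reached, and the room after $z$ would be a repeat.
4. Whichever clause the adversary now picks, it must contain a literal not yet entered, that is, a true literal.

Thus the player's first pass satisfies $\phi$ against all choices of the universal variables. ∎

### 5.2 The graph

Form a digraph $H'$ from $H$ as follows.

* For each room $r$, redirect the arcs entering $r$ to a new vertex $r^-$. Add the arc $r^-\to r$, called a *toll*.
* For each adversary room $r$, transfer the arcs leaving $r$ to a new vertex $r^+$, called a *chance vertex*. Add the arc $r\to r^+$.
* For each room $r$, add a *target* $r^*$ with arcs $r\to r^*\to r$.

Then $H'$ has at most $4M$ vertices. It is strongly connected, with or without the targets.

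To replace an arc $x\to x'$ by a *$k$-ladder*, subdivide it with $k$ new vertices and give each of them an arc back to $x$. Obtain $G$ from $H'$ by replacing every toll by an $M^4$-ladder, and every arc leaving a room or a clause vertex by an $M^3$-ladder.

Let $X$ consist of all vertices except the targets. Both $G$ and $G[X]$ are strongly connected, the latter because of the back arcs. Put $u=s^+$. Its out-neighbours are $x_1^-$ and $\bar x_1^-$.

### 5.3 Proof of Theorem 4

A walk on $G$ induces a walk on $H'$, whose steps we call *moves*. Ignoring visits to targets, it also induces a play on $H$. Put $a=(1+\varepsilon)/2$ and $b=(1-\varepsilon)/2$. Implied constants below depend only on $\varepsilon$.

**Tolls.** An attempt to climb a $k$-ladder lasts at most $k+1$ steps. It succeeds with probability at most $a^k$, with equality if the controller always steers upwards. Hence the least expected time $T$ needed to cross a toll satisfies $T=e^{\Theta(M^4)}$.

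**Choices.** At a room or clause vertex, the controller can steer into and up a chosen ladder, and back from all the others. Each attempt then crosses the chosen ladder with probability at least $\varepsilon a^{M^3}$, and some other ladder with probability at most $b^{M^3}$. So the move is wrong with probability at most $\varepsilon^{-1}(b/a)^{M^3}$, and it takes expected time $e^{O(M^3)}$.

Moves from targets and chance vertices take one step. Thus, for some $\eta=e^{-\Omega(M^3)}$, each choice is wrong with probability at most $\eta$, and each non-toll move takes expected time at most $\eta T$.

**A crude bound.** For large $M$, the controller can make any desired move with probability at least $\varepsilon$, using expected time at most $T$. From any vertex, $H'$ can be covered in at most $16M^2$ moves. Restarting after each wrong move gives

$$c(x)\le RT\quad\text{for all }x\in V(H'),\qquad\text{where } R=16M^2\varepsilon^{-16M^2}. \tag{3}$$

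**A losing start.** Suppose that the player has no winning strategy from $y$. The game is finite, so the adversary has one, and it makes at most $M$ moves. Whatever the controller does, each arc out of a chance vertex is taken with probability at least $(1-\varepsilon)/M$. Hence the chance vertices follow the adversary's strategy throughout the game with probability at least

$$\rho=\big((1-\varepsilon)/M\big)^M .$$

Visiting all targets from $y^-$ always requires at least $N$ toll crossings, and on this event it requires at least $N+1$. Conditional on the past, each crossing that is begun takes expected time at least $T$. Therefore

$$c(y^-)\ge(N+\rho)T. \tag{4}$$

**A winning start.** Suppose that the player has a winning strategy from $y$. The controller follows it, making a detour to each target. If no choice goes wrong, this uses $N$ tolls and at most $5M$ other moves. Some choice goes wrong with probability at most $5M\eta$, and in that case the controller switches to the strategy in (3). Since $R/\rho=e^{O(M^2)}$, for large $M$ we get

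$$c(y^-)\le\big(N+5M\eta(1+R)\big)T\le(N+\rho/2)T. \tag{5}$$

**Conclusion.** By Lemma 5, exactly one of the two starts is winning. By (4) and (5), its cost is smaller than the other's by at least $\rho T/2\ge1$. One call to BestStep or NextStep at $u$ identifies it.

By (3), both costs are at most $e^{O(M^4)}$. Binary search with polynomially many calls to Cost finds their integer parts, and these also identify the winning start. ∎

## References

Theorem numbers for [7] refer to the arXiv version.

[1] Y. Azar, A. Z. Broder, A. R. Karlin, N. Linial and S. Phillips. Biased random walks. *Combinatorica* 16 (1996), 1–18.

[2] M. Ben-Or and N. Linial. Collective coin flipping. In *Randomness and Computation* (S. Micali, ed.), 1989, 91–115.

[3] B. Bukh and Q. Dubroff. Faster random walks via infrequent steering. arXiv:2605.18712, 2026.

[4] L. J. Stockmeyer and A. R. Meyer. Word problems requiring exponential time. *STOC 1973*, 1–9.

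[5] A. Georgakopoulos, J. Haslegrave, T. Sauerwald and J. Sylvester. Choice and bias in random walks. *ITCS 2020*, 76:1–76:19.

[6] I. Haitner and E. Omri. Coin flipping with constant bias implies one-way functions. *SIAM Journal on Computing* 43 (2014), 389–409.

[7] J. Haslegrave, T. Sauerwald and J. Sylvester. Time dependent biased random walks. *ACM Transactions on Algorithms* 18 (2022). arXiv:2006.02475.

[8] D. A. Levin, Y. Peres and E. L. Wilmer. *Markov Chains and Mixing Times*. American Mathematical Society, 2009.

[9] S. Mahloujifar, M. Mahmoody and A. Mohammed. Universal multi-party poisoning attacks. *ICML 2019*. arXiv:1809.03474.

[10] S. Olesker-Taylor, T. Sauerwald and J. Sylvester. Time-biased random walks and robustness of expanders. arXiv:2412.13109, 2024.

[11] T. J. Schaefer. On the complexity of some two-person perfect-information games. *Journal of Computer and System Sciences* 16 (1978), 185–225.
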